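# How large is the basin of isotropic axion-SU(2) inflation? Nonlinear no-hair theorems in Bianchi type I spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

Axion-SU(2) models of inflation rely on an isotropic gauge field background. We prove nonlinear isotropization for the fully coupled Einstein, axion and SU(2) equations in Bianchi type I spacetime, with no axial symmetry, diagonal ansatz or slow-roll truncation. For chromo-natural inflation at large Chern-Simons coupling, the basin of the nonzero isotropic background exhausts the half of phase space in which the gauge field has the orientation favoured by the axion. For a light spectator axion, all initial data isotropize after a transient that is logarithmic in their size. In both regimes the anisotropy decays as $a^{-\nu}$, where $\nu$ can be taken arbitrarily close to $3/2$. However, a sufficiently dominant inflaton at fixed couplings makes every solution lose its gauge field. We also construct inflating solutions that are unstable to anisotropy, so some condition on the axion potential is necessary.

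## 1 Introduction

An SU(2) gauge field can have a background value during inflation without selecting a direction, because a gauge transformation compensates each spatial rotation [1]. In chromo-natural (CN) inflation this background slows an axion on a steep potential [2]. In the spectator model a separate inflaton drives the expansion [3]. Wald's no-hair theorem [4] covers neither model, and anisotropy can grow during inflation in general [5].

Maleknejad and Erfani [6] studied axisymmetric configurations in the slow-roll approximation and found the linear decay rate $a^{-3/2}$. Domcke et al. [7] excluded anisotropic steady states on a fixed de Sitter background and followed the nonlinear evolution numerically. Wolfson, Maleknejad and Komatsu [8] integrated the full axisymmetric equations. They reported a "no-go" region, a bound on the initial shear, and a larger basin for the spectator model.

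Wolfson et al. [9] later traced the no-go region to a singular parametrization. All their axisymmetric runs isotropized, although the gauge field often diluted away. They also argued for isotropization in general Bianchi type I spacetime, on the ground that the Chern-Simons term sources only the isotropic part of the gauge field. The numerical evidence was extended to SU(3) in [10].

The argument of [9] uses a property that holds for every axion potential. We show that this property is not sufficient, even on an inflating background (Proposition 1). We then give conditions on the potentials under which isotropization can be proved, with a decay rate, for all nine components of the gauge field and with full gravitational backreaction (Theorems 1 and 2). The theorems also identify regimes in which the gauge field must survive and in which it must disappear. To our knowledge they are the first nonlinear decay estimates for this system.

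Our energy estimates use the shift charge of the axion. An energy at fixed shift charge was used for static configurations in flat spacetime in [11]. Here the charge evolves, and controlling its drift is the main difficulty in the CN case.

Section 2 recalls the isotropic background. Section 3 develops the general estimates and applies them to the CN model. Section 4 treats the spectator model, and section 5 concludes. We set $M_{Pl}=1$. For $3\times3$ matrices, $A\cdot B=\mathrm{tr}A^TB$ and $|A|^2=A\cdot A$. We write $\langle A\rangle$, $A_s$ and $A_a$ for the traceless, symmetric and antisymmetric parts, and $\mathrm{cof}A$ for the cofactor matrix.

## 2 The isotropic background

The matter Lagrangian, minimally coupled to Einstein gravity, is
$$\mathcal L=\tfrac12(|E|^2-|B|^2)-\kappa\chi\,E\cdot B-\tfrac12(\partial\chi)^2-\tfrac12(\partial\phi)^2-W,\qquad W=U(\chi)+V(\phi).\tag{2.1}$$
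Here $E$ and $B$ are the SU(2) electric and magnetic fields, $g>0$ is the gauge coupling, and $\kappa=\lambda/f>0$. The potentials are smooth, and we work where $W>0$. The usual axion potential is $U=\mu^4(1+\cos\theta)$ with $\theta=\chi/f$. The CN model has $V=\dot\phi=0$. For the spectator model, $R$ denotes the initial ratio $V/U$.

With $H>0$ the Hubble rate, define
$$\delta=\frac{H^2}{g^2},\qquad\gamma=\frac{\kappa H}{g},\qquad j=-\frac{gU_\chi}{3H^3},\qquad s=\frac j\gamma,\qquad\Omega=\frac W{3H^2}.\tag{2.2}$$
A star means that $H$ is replaced by $H_*=\sqrt{W/3}$. Starred quantities depend only on the couplings and on $(\phi,\chi)$, and
$$\delta=\delta_*\Omega^{-1},\qquad\gamma=\gamma_*\Omega^{-1/2},\qquad j=j_*\Omega^{3/2},\qquad s=s_*\Omega^2.\tag{2.3}$$

The isotropic ansatz is $A^a_i=a\psi\delta^a_i$. At frozen $H$ and $U_\chi$, its nonzero stationary points $m=g|\psi|/H$ satisfy [12]
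$$\gamma|j|=\gamma^2m^3+2m+2/m.\tag{2.4}$$
For large $\gamma$ the larger root tends to the CN value $m^3=|s|$. Roots exist exactly when $\gamma|j|$ is at least the minimum of the right-hand side, which is
$$\Phi(\gamma)=\frac{8+4m_c^2}{3m_c},\qquad m_c^2=\frac2{1+\sqrt{1+6\gamma^2}}.\tag{2.5}$$
By (2.4), $\Phi$ increases with $\gamma$.

## 3 Axion-SU(2) system in a general Bianchi type I spacetime

### 3.1 Equations of motion

Take $ds^2=-dt^2+h_{ik}(t)dx^idx^k$ with arbitrary $h_{ik}$, and take $A_0^a=0$ with arbitrary $A^a_i(t)$. Let $H$ be the mean expansion rate. In a non-rotating orthonormal frame, let $\sigma$ be the shear matrix and $\Psi$ the gauge potential, with rows labelled by colour. Orientations are chosen so that $B=g\,\mathrm{cof}\Psi$. With $Q(\Psi)=\frac12|\mathrm{cof}\Psi|^2$, the field equations are
$$\dot\Psi=E-\Psi(H+\sigma),\qquad\dot E=-E(2H-\sigma)-g^2\nabla Q(\Psi)+\kappa\dot\chi B,$$
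$$\dot\sigma+3H\sigma=-\langle E^TE+B^TB\rangle,\qquad\ddot\chi+3H\dot\chi+U_\chi=-\kappa E\cdot B,$$
together with the inflaton and Friedmann equations. Gauss's law says that $E\Psi^T$ is symmetric, and it implies the momentum constraint. Initial data are always assumed to satisfy the constraints.

Let a prime denote $d/dN$, where $dN=H\,dt$ and $N=0$ initially. Put $\varepsilon=-\dot H/H^2$ and
$$X=\frac{g\Psi}H,\quad F=\frac{gE}{H^2},\quad Y=F-X,\quad\Sigma=\frac\sigma H,\quad w=\frac{g\dot\chi}{H^2},\quad q=w+\gamma\det X.$$
The last variable is the rescaled shift charge. From now on $Q=Q(X)$, $M=X^TX$ and $m^2=\frac13\mathrm{tr}M$. The exact equations become
$$X'=Y+X(\varepsilon-\Sigma),\tag{3.1}$$
$$Y'=-3Y-2X-\nabla Q+\gamma w\,\mathrm{cof}X+X(\varepsilon+2\Sigma)+Y(2\varepsilon+\Sigma),\tag{3.2}$$
$$w'=3(j-q)+2\varepsilon w-\gamma\,Y\cdot\mathrm{cof}X,\qquad\chi'=\sqrt\delta\,w,\tag{3.3}$$
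$$\Sigma'=-(3-\varepsilon)\Sigma-\delta\langle F^TF+\mathrm{cof}M\rangle,\qquad\phi''=-(3-\varepsilon)\phi'-3\Omega V_\phi/W.\tag{3.4}$$
They imply
$$q'=3(j-q)+2\varepsilon q,\qquad j'=3\varepsilon j-\Omega wU_{\chi\chi}/W.\tag{3.5}$$
The Friedmann equations read
$$6(1-\Omega)=|\Sigma|^2+\phi'^2+\chi'^2+\delta(|F|^2+2Q),\qquad\varepsilon=2(1-\Omega)+\tfrac16(|\Sigma|^2+\phi'^2+\chi'^2).\tag{3.6}$$
Hence
$$0\le\varepsilon\le3(1-\Omega),\qquad|\Sigma|^2\le2\varepsilon,\qquad\delta|F|^2\le3\varepsilon.\tag{3.7}$$

No solution breaks down at finite $N$ while $W>0$. Indeed, $H_0e^{-3N}\le H\le H_0$, the constraint bounds $E$, $\sigma$, $\dot\phi$ and $\dot\chi$, and the equation for $\Psi$ is linear in $\Psi$.

We measure anisotropy by the gauge-invariant quantities
$$S=\langle X^TX\rangle,\quad P=\langle X^TY\rangle,\quad T=\langle Y^TY\rangle,\qquad\mathcal Z=|S|+|P|+|T|+|\Sigma|.$$
The condition $\mathcal Z=0$ says that the shear vanishes and that $X$ and $Y$ are multiples of one rotation matrix. Up to a gauge transformation, this is the isotropic ansatz.

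Differentiating $Q=\frac14[(\mathrm{tr}M)^2-\mathrm{tr}M^2]$ and using the Cayley-Hamilton theorem gives
$$\nabla Q=X(2m^2-S),\qquad X^T\nabla Q=2Q\,\mathbb 1-\mathrm{cof}M,\qquad\langle\mathrm{cof}M\rangle=-m^2S+\langle S^2\rangle.\tag{3.8}$$
Finally, set
$$\Delta=\varepsilon+|\Sigma|,\qquad\mathcal E=\tfrac12|Y|^2+|X|^2+Q+\tfrac12w^2.$$
Equations (3.1)–(3.3), together with $\gamma\det X=q-w$, yield
$$\mathcal E'=-3|Y|^2+3(j-q)w+O(\Delta\mathcal E),\tag{3.9}$$
$$(X\cdot Y)'=3qw-3w^2+|Y|^2-3X\cdot Y-6m^2-4Q+O(\Delta\mathcal E).\tag{3.10}$$
The constants in these two error terms are absolute. In particular, they do not depend on $\gamma$.

### 3.2 A criterion for exponential isotropization

In this subsection we assume $|X|,|Y|,\delta\le L$, and constants may depend on $L$. Put $G=X+F$ and $\ell^2=|F|^2+|G|^2$, which is comparable to $|X|^2+|Y|^2$. Let $\mathcal R$ stand for any term of size $O(\varepsilon\mathcal Z+\ell^2|\Sigma|)$.

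Since $X^T\mathrm{cof}X$ is pure trace, the axion drops out of the equations for $S$ and $P$:
$$S'=2P_s+\mathcal R,\qquad P'=-3P-(2+m^2)S+\langle S^2\rangle+T+\mathcal R.\tag{3.11}$$
This is the cancellation emphasized in [6, 9]. These equations do not close, and we need three further estimates.

**Bounded $\gamma w$.** From $(\mathrm{cof}X)M=(\det X)X$ we get
$$m^2\,\mathrm{cof}X=(\det X)X-(\mathrm{cof}X)S.$$
Since $|\det X|\le m^3$ and $|\mathrm{cof}X|\le\sqrt3m^2$, it follows that $|\langle Y^T\mathrm{cof}X\rangle|\le m|P|+\sqrt3|Y||S|$. By (3.8), $\langle Y^T\nabla Q\rangle=O(\ell^2\mathcal Z)$. Thus, if $|\gamma w|\le L$,
$$T'=-6T-4P_s+O(\ell\mathcal Z)+\mathcal R.\tag{3.12}$$

**$|\det X|$ bounded below.** Write $Y^TY=(X^TY)^TM^{-1}(X^TY)$ and split each factor into its trace and traceless parts. By (3.8), $\langle M^{-1}\rangle=O(|S|)$. Therefore
$$|T|\le C|Y|(|P|+|S|).\tag{3.13}$$

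**An integral bound.** The AM-GM inequality gives
$$S\cdot\mathrm{cof}M=3\det M-\tfrac13\mathrm{tr}M\;\mathrm{tr}\,\mathrm{cof}M\le0.$$
By (3.8) and (3.11),
$$(S\cdot P)'=2|P_s|^2-3S\cdot P-2|S|^2+S\cdot\mathrm{cof}M+S\cdot T+O(\Delta)\le-|S|^2+C(|Y|^2+\Delta).$$
So on every interval $I$,
$$\int_I|S|^2\le C+C\int_I(|Y|^2+\Delta).\tag{3.14}$$

**Lemma.** *Given $L\ge1$ and $0<\nu<3/2$, there are $\eta,r,C>0$ with the following property. Suppose that on an interval starting at $N_1$,*
$$|X|,|Y|,\delta\le L,\qquad\Delta\le\eta,\qquad\int_{N_1}^N|Y|^2\le L+\eta(N-N_1).$$
*Suppose also that one of the following holds throughout: (a) $|\gamma w|\le L$, or (b) $\det X\ge1/L$. Then*
$$\mathcal Z(N)\le Ce^{-\nu(N-N_1)}\mathcal Z(N_1).$$
*In case (a), once $\ell\le r$ we have $\ell'\le-\ell/2$ from then on.*

*Proof. Step 1: small fields in case (a).* Equations (3.1) and (3.2) give
$$F'=-2F+O(\ell^2+\eta\ell),\qquad G'=-G+O(\ell^2+\eta\ell).$$
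This proves the last assertion for small $r$ and $\eta$.

The tensors
$$\langle G^TG\rangle=4S+4P_s+T,\qquad\langle G^TF\rangle=2S+3P_s+P_a+T,\qquad\langle F^TF\rangle=S+2P_s+T$$
determine $S$, $P$ and $T$ linearly. By (3.11) and (3.12) they decay at rates $2$, $3$ and $4$ when $\ell\le r$, up to errors $O((r+\eta)\mathcal Z)$. Let $\mathcal B$ be the sum of their norms and $|\Sigma|/L$, so that $\mathcal B$ is comparable to $\mathcal Z$. Using (3.4) and $\delta/L\le1$,
$$\mathcal B'\le-2\mathcal B+C(r+\eta)\mathcal B\le-\tfrac32\mathcal B$$
for small $r$ and $\eta$. Fix such an $r$. It remains to treat case (b), and case (a) up to the first time at which $\ell\le r$.

*Step 2: good times.* Call a time good if $|Y|^2+|S|^2\le\vartheta$, with $\vartheta$ small. At good times $m$, $|\det X|$ and $|F|$ have positive lower bounds independent of $\vartheta$. In case (a) this follows from $\ell\ge r$, and in case (b) from $m^3\ge\det X$. Hence (3.7) gives $\delta\le C\eta$, and (3.13) gives $|T|\le C\sqrt\vartheta\,\mathcal Z$.

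Put $\Pi=2P_s+\frac32S$ and $\omega^2=\frac74+2m^2$. At good times (3.11) becomes
$$S'=-\tfrac32S+\Pi,\qquad\Pi'=-\tfrac32\Pi-\omega^2S,\qquad P_a'=-3P_a,$$
up to errors $O((\sqrt\vartheta+\eta)\mathcal Z+|\Sigma|)$. Also $(\omega^2)'=O(\sqrt\vartheta+\eta)$. Define
$$\mathcal A_1=|\Pi|^2+\omega^2|S|^2+|P_a|^2+\iota|T|^2,$$
with $\iota=1$ in case (a) and $\iota=0$ in case (b). At all times $\mathcal A_1+|\Sigma|^2$ is comparable to $\mathcal Z^2$; in case (b) this uses (3.13).

In case (a), equation (3.12) gives $(|T|^2)'+3|T|^2\le C|T|\mathcal Z$. So in both cases, at good times,
$$\mathcal A_1'\le-3\mathcal A_1+C(\sqrt\vartheta+\eta)\mathcal Z^2+C|\Sigma|\mathcal Z,\qquad(|\Sigma|^2)'\le-6|\Sigma|^2+C\eta\mathcal Z^2.$$
Let $\tau=3-2\nu$. Choose $\Lambda\ge1$ such that $C|\Sigma|\mathcal Z\le\frac\tau4\mathcal A_1+\Lambda|\Sigma|^2$, and set $\mathcal A=\mathcal A_1+\Lambda|\Sigma|^2$. We can now fix $\vartheta$ so that, for all small $\eta$,
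$$\mathcal A'\le-(3-\tau/2)\mathcal A\quad\text{at good times}.$$

*Step 3: the remaining times.* At all times, (3.4) and (3.11)–(3.13) give $\mathcal A'\le C\mathcal A$. By (3.14) and the hypotheses, the times in $[N_1,N]$ that are not good have measure at most $C[1+\eta(N-N_1)]/\vartheta$. Gronwall's inequality gives
$$\mathcal A(N)\le\mathcal A(N_1)\exp\!\Big[\frac C\vartheta-\Big(3-\frac\tau2-\frac{C\eta}\vartheta\Big)(N-N_1)\Big].$$
Taking $C\eta/\vartheta\le\tau/2$ completes the proof. ∎

### 3.3 The basin of the chromo-natural attractor

A steep axion potential requires large $\gamma$, so the estimates must be uniform in $\gamma$. The next theorem places no upper bound on $\gamma$ or on $|U_\chi|/W$.

**Theorem 1.** *Given $K\ge1$ and $0<\nu<3/2$, there are $c_0,\alpha,C>0$ such that the following holds for $0<c\le c_0$. Suppose that for $0\le N\le N_f$ the scalars lie in a region where*
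$$K^{-1}\le s_*\le K,\qquad\gamma_*\ge c^{-1},\qquad\sqrt{\delta_*}\,\big(1+|U_{\chi\chi}/U_\chi|\big)\le c,\qquad|V_\phi|\le cW.\tag{3.15}$$
*Suppose that the initial data satisfy*
$$\Omega_0\ge K^{-1},\qquad\mathcal E_0\le K,\qquad\det X_0\ge K^{-1}.\tag{3.16}$$
*Then, on $[0,N_f]$,*
$$\mathcal Z\le Ce^{-\nu N},\qquad\det X\ge C^{-1},\qquad\varepsilon+|\det X-s_*|\le C(e^{-\alpha N}+c).\tag{3.17}$$

Since $K$ is arbitrary, the initial state may be dominated by shear and the gauge field may be far from isotropic.

*Proof.* Let $L>K$, to be fixed below. Work on the maximal initial interval on which $\mathcal E\le L$ and $\Omega\ge1/(2K)$. Until $L$ is fixed, $C$ depends only on $K$, while $C_L$ may also depend on $L$. We take $c$ small in terms of both.

*Step 1: geometry and shift charge.* By (2.3), $\delta\le2Kc^2$. Put $y=(\Sigma,\phi')$ and $\alpha=3/(2K)$. Equations (3.4) and (3.7) give $|y|'\le-\alpha|y|+C_Lc$, so
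$$|y|\le|y_0|e^{-\alpha N}+C_Lc.$$
By (3.6), $\Omega$ differs from $1-|y|^2/6$ by at most $C_Lc^2$. Thus $\Omega\ge\Omega_0-C_Lc$, and the assumed bound on $\Omega$ is never saturated.

Now let $z=q/j=(\det X+w/\gamma)/s$. By (3.5),
$$z'=3-(3+\varepsilon+\zeta)z,\qquad\zeta=\chi'U_{\chi\chi}/U_\chi,\qquad|\zeta|\le C_Lc.$$
Initially $C^{-1}\le z\le C$. Bounds of this form persist because $2\le3+\varepsilon+\zeta\le7$. Integrating $(z-1)'=-3(z-1)-(\varepsilon+\zeta)z$ and setting $b=1/z-1$, we obtain
$$(1-\Omega)+\Delta+|b|+|b'|\le Ce^{-\alpha N}+C_Lc.\tag{3.18}$$
Moreover,
$$\det X=zs_*\Omega^2-w/\gamma\in[C^{-1},C].\tag{3.19}$$

*Step 2: a modified energy.* The term $3(j-q)w=3bqw$ in (3.9) carries the large factor $q$. It is cancelled by $b$ times the first term of (3.10). Define
$$\tilde{\mathcal E}=\mathcal E-b\,X\cdot Y+\tfrac12b^2|X|^2=\tfrac12|Y-bX|^2+|X|^2+Q+\tfrac12w^2.$$
Since $|b|\le C$, we have $C^{-1}\mathcal E\le\tilde{\mathcal E}\le C\mathcal E$. After the cancellation, all terms in $\tilde{\mathcal E}'$ other than $-3|Y|^2$ are bounded by $C(\Delta+|b|+|b'|)\mathcal E$. Hence
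$$\tilde{\mathcal E}'\le-3|Y|^2+(Ce^{-\alpha N}+C_Lc)\tilde{\mathcal E}.\tag{3.20}$$

*Step 3: integrated decay.* We have $q=zs\gamma\ge1/(Cc)$, $\gamma/q\le C$ and $q'/q=3b+2\varepsilon$. Equations (3.3) and (3.10) therefore give
$$\Big(\frac{w\,X\cdot Y}q\Big)'=3w^2+3b\,X\cdot Y-\frac\gamma q(X\cdot Y)(Y\cdot\mathrm{cof}X)+O(C_Lc).$$
The right-hand side is at least $3w^2-C_L(|Y|^2+|b|+c)$. Integrating this inequality and (3.20), and using (3.14), we find on every subinterval $I$ that
$$\int_I(|Y|^2+|S|^2+w^2)\le C_L(1+c|I|).\tag{3.21}$$

*Step 4: closing the bound.* With the constant of (3.21), set $n_L=2C_L+1$ and require $cn_L\le1$. Every interval of length $n_L$ then contains a time at which $|Y|^2+|S|^2+w^2\le1$. At such a time the eigenvalues of $M$ are at least $m^2-1$. So (3.19) bounds $m$, and $\tilde{\mathcal E}\le C$. This bound also holds at $N=0$.

Every time is at most $n_L$ e-folds later than one at which $\tilde{\mathcal E}\le C$. By (3.20),
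$$\mathcal E\le C\exp(C/\alpha+C_Lcn_L).$$
Fix $L>\max(K,Ce^{C/\alpha+1})$, and then take $c_0$ so small that $C_Lc_0n_L\le1$. The bound $\mathcal E\le L$ is never saturated, so all the estimates hold on $[0,N_f]$.

Equations (3.18) and (3.19) give the last two claims in (3.17). By (3.18) and (3.21), case (b) of the Lemma applies after a bounded number of e-folds, if $c_0$ is small enough. Before then $\mathcal Z$ is bounded. This gives the first claim. ∎

**The exponent cannot exceed $3/2$.** Take diagonal data with $S_0\ne0$ and $\Sigma_0=\phi_0'=0$. Then $P_a=0$ and $\Delta\le Cc$ throughout. The computation in Step 2 of the Lemma gives
$$\mathcal A_1'\ge-[3+C(|Y|+|S|)]\mathcal A_1-Cc.$$
By (3.21), $\liminf_{c\to0}\mathcal A_1(N)\ge e^{-3N-C\sqrt N}\mathcal A_1(0)$. So (3.17) fails for every $\nu>3/2$. The limiting nonlinear rate is the linear rate found in [6].

For the CN model we can remove the assumption that the axion stays in the region (3.15).

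**Corollary.** *In the CN model, fix any $f>0$, any $\varsigma=3g^2/(\lambda\mu^4)>0$, any $K$ and $\nu$ as above, and $0<\theta_0<\theta_1<\pi$. For sufficiently large $\lambda$, every solution starting at $\theta_0$ with data (3.16) obeys (3.17), with $c=O(\lambda^{-1/2})$, until it reaches $\theta_1$. It does so after*
$$N_f=\lambda\,\big[1+O(\lambda^{-1/4})\big]\int_{\theta_0}^{\theta_1}\frac{m_*\,d\theta}{2(1+m_*^2)},\qquad m_*^3=\frac{\varsigma\sin\theta}{(1+\cos\theta)^2}\tag{3.22}$$
*e-folds.*

The leading term is the isotropic slow-roll result of [2].

*Proof.* Here $s_*=m_*^3$, $\delta_*=(1+\cos\theta)/(\varsigma\lambda)$ and $\gamma_*=\lambda\sqrt{\delta_*}/f$. After enlarging $K$, condition (3.15) holds on $[\theta_0/2,\theta_1]$ with $c=O(\lambda^{-1/2})$.

Put $d=q/\gamma=zs$. Since $\gamma w=\lambda\theta'$ and $4Q=6m^4+O(|S|)$, equation (3.10) reads
$$3d\,\lambda\theta'=(X\cdot Y)'+6m^2+6m^4+O(|Y|+|S|+w^2+\Delta).$$
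Both $d$ and $m^3$ equal $m_*^3+O(|S|+e^{-\alpha N}+c)$. Let $h(\theta)$ be the integrand in (3.22). Multiply by $h/(3d)$, whose $N$-derivative is bounded, and integrate the first term on the right by parts. Equation (3.21) and the Cauchy-Schwarz inequality give
$$\lambda\int_{\theta_0}^{\theta(N)}h\,d\theta=N+O(1+\sqrt N+\sqrt c\,N).$$
For large $\lambda$ the right-hand side is at least $N/2-C$. So $\theta$ cannot reach $\theta_0/2$, and it must reach $\theta_1$ at a time of order $\lambda$. Evaluating the last equation at that time gives (3.22). ∎

The initial data of [8] are $\Psi_0=\psi_0\,\mathrm{diag}(\beta_0^{-2},\beta_0,\beta_0)$, with $g\psi_0/H_*=m_*$ and $\dot\psi_0=\dot\chi_0=0$. Their determinant is positive for either sign of $\beta_0$. For large $\lambda$, every compact set of $(\beta_0,\dot\beta_0/H_*,\sigma_0/H_*)$ with $\beta_0\neq0$ satisfies (3.16) with a single $K$. It therefore lies in the basin, however large its shear.

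### 3.4 Inflation alone does not imply isotropy

**Proposition 1.** *For every $\Gamma>0$ there is $C>0$ with the following property. For any $\varepsilon_1>0$ and $N_f>0$, there are couplings, a smooth potential $U>0$, and an exact isotropic solution without an inflaton such that, on $[0,N_f]$:*

- *$\varepsilon\le\varepsilon_1$ and $\det X\ge1$;*
- *some linear perturbation has $\mathcal Z(N)\ge C^{-1}e^{\Gamma N}\mathcal Z(0)>0$.*

*Proof.* For $A\geq2$ and small $k>0$, let $p=1+k\cos2\tau$ with $\tau=\sqrt2AN$. Set
$$\bar x=Ap,\qquad\Xi=(\bar x''+3\bar x'+2\bar x+2\bar x^3)/\bar x^2,$$
and consider
$$u''+3u'+(2+\Xi\bar x)u=0.\tag{3.23}$$
As $A\to\infty$, its coefficients in the variable $\tau$ converge uniformly to those of
$$u_{\tau\tau}+(p_{\tau\tau}/p+p^2)u=0,\qquad p_{\tau\tau}/p+p^2=1-2k\cos2\tau+O(k^2).$$
This lies in the first Mathieu resonance, with Floquet multipliers $-(1\pm\pi k/2)+O(k^2)$ over the period $\pi$. Fix $k$ small. By continuity of the multipliers, for large $A$ equation (3.23) has a real Floquet solution whose growth rate in $N$ exceeds $\Gamma$. Also $\Xi>0$ for large $A$. Fix such an $A$.

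Now take $X=x\mathbb 1$, $Y=v\mathbb 1$ and $\Sigma=0$, and prescribe $\gamma w=\kappa\chi'=\Xi(N)$. Starting from $(x,v)=(\bar x,\bar x')$, solve (3.1) and (3.2) together with
$$\delta'=-2\varepsilon\delta,\qquad\varepsilon=\delta\,[(x+v)^2+x^4]+\Xi^2/(2\kappa^2).$$
As $\delta_0\to0$ and $\kappa\to\infty$, continuous dependence gives $x\to\bar x$ and $\varepsilon\to0$ uniformly on $[0,N_f]$.

Since $\chi'>0$, the Friedmann constraint defines a smooth function $U(\chi)$ along this solution. It is positive near the limit, and we extend it smoothly to all $\chi$. Differentiating the constraint gives the axion equation multiplied by $\dot\chi\neq0$. Hence this is an exact solution.

Finally, perturb $X$, $Y$ and $\Sigma$ by multiples of $\mathrm{diag}(1,-1,0)$, with no initial shear. At linear order these perturbations satisfy the constraints and decouple from the scalars. In the same limit the shear vanishes, and the amplitude $u$ of the perturbation of $X$ obeys (3.23). The linearized $\mathcal Z$ is then comparable to $|u|+|u'|$. Continuous dependence proves the claim for small $\delta_0$ and large $\kappa$. ∎

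The axion thus amplifies anisotropy indirectly, by making the isotropic component oscillate. The bound on $\int|Y|^2$ in the Lemma excludes this mechanism.

## 4 Spectator axion-SU(2) sector in a general Bianchi type I spacetime

When the total potential is flat, no restriction on the initial data is needed. Write $u=\Omega^{-1}-1$ for the ratio of all other energy, including shear, to potential energy.

### 4.1 Onset and persistence of inflation

The following estimate, in the spirit of [4], has explicit constants and holds for all $g$ and $\lambda$.

**Proposition 2.** *As long as $(U_\chi^2+V_\phi^2)^{1/2}\le cW$ with $c\le1$, every solution satisfies*
$$\varepsilon\le3u\le3u_0e^{-3N}+c^2.\tag{4.1}$$
*If $|\phi_0'|\le c$, then $|\phi'|\le c$ over the same interval.*

*Proof.* Let $v^2=\phi'^2+\chi'^2$. By (3.6),
$$(\ln\Omega)'=2\varepsilon+(\ln W)'\ge4(1-\Omega)+\tfrac13v^2-cv\ge4(1-\Omega)-\tfrac34c^2.$$
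Thus $u'\le-4u+\frac34c^2(1+u)\le-3u+c^2$. Integration and (3.7) give (4.1). By (3.4) and $3-\varepsilon\ge3\Omega$, the quantity $|\phi'|$ decreases whenever it exceeds $c$. ∎

An inflaton released from rest therefore needs at least $\Delta\phi/c$ e-folds to cross a flat region of width $\Delta\phi$, whatever the initial shear and gauge field.

### 4.2 Isotropization of all initial data

**Theorem 2.** *Given $K\ge1$ and $0<\nu<3/2$, there are $c,C>0$ with the following property. Suppose that for $0\le N\le N_f$ the scalars lie in a region where*
$$(U_\chi^2+V_\phi^2)^{1/2}\le cW,\qquad|U_{\chi\chi}|\le cW,\qquad\delta_*,\ \gamma_*,\ |j_*|\le K.\tag{4.2}$$
*For arbitrary initial data, put $N_0=C\ln(2+u_0+\mathcal E_0)$. Then*
$$\mathcal Z(N)\le Ce^{-\nu(N-N_0)}\qquad(N_0\le N\le N_f).\tag{4.3}$$
*If, throughout that region, we also have*
$$\frac\lambda f\frac{|U_\chi|}W\le\Phi(\gamma_*)-K^{-1},\tag{4.4}$$
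*then $|X|+|F|\le Ce^{-(N-N_0)/2}$ on the same interval.*

*Proof. Step 1: all solutions enter a fixed bounded set.* Let $\rho^2=|F|^2+2Q+w^2$. Equations (3.1)–(3.3) and (3.8) give
$$\rho\rho'=-(2-2\varepsilon)(|F|^2+2Q)-(3-2\varepsilon)w^2+\Sigma\cdot(F^TF+\mathrm{cof}M)+3jw.$$
Also $|X|'\le\rho+(-1+\Delta)|X|$ and $|j|\le K$. Hence $n=|X|+\rho$ satisfies
$$n'\le(-1+2\Delta)n+3K.\tag{4.5}$$

By (3.7) and (4.1), $\Delta\le6$ and $\Delta\le C(\sqrt{u_0}\,e^{-3N/2}+c)$. For small $c$, we therefore have $\Delta\le1/4$ after $\frac13\ln(1+u_0)+C$ e-folds. Up to that time, (4.5) gives $n\le(2+u_0)^C(n_0+1)$. Afterwards it gives $n'\le-n/2+3K$. Since $n_0\le C\sqrt{\mathcal E_0}$, there is a time $N_1\le C\ln(2+u_0+\mathcal E_0)$ beyond which
$$n\le6K+1,\qquad\Omega\ge\tfrac12,\qquad\Delta\le C(e^{-(N-N_1)}+c).$$
In particular, $\delta$, $\gamma$, $q$, $\gamma w$ and $\mathcal E$ are then bounded in terms of $K$ alone.

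*Step 2: isotropization.* For $N\ge N_1$, equation (3.5) gives $(q-j)'=-3(q-j)+O(\Delta+c)$. Thus $|q-j|\le C(e^{-(N-N_1)}+c)$. Equations (3.9) and (3.14) now give
$$\int_I(|Y|^2+|S|^2)\le C(1+c|I|),\qquad I\subset[N_1,N_f].\tag{4.6}$$
For small $c$, case (a) of the Lemma applies from $N_1+C$ onward. This proves (4.3).

*Step 3: dilution.* We have $\gamma|j|\le\kappa|U_\chi|/W$ and $\gamma\ge\gamma_*$. So (4.4) implies $\gamma|j|\le\Phi(\gamma)-K^{-1}$. In (3.10), use
$$3qw-3w^2=3\gamma q\det X-3\gamma^2\det M,\qquad|\det X|\le m^3,\qquad\det M=m^6+O(|S|).$$
This gives
$$(X\cdot Y)'\le3\gamma|j|m^3-3\gamma^2m^6-6m^2-6m^4+C(|Y|+|S|+\Delta+|q-j|).$$
By the definition of $\Phi$, the first four terms sum to at most $-3m^3/K$. Integrating and using (4.6),
$$\frac1{|I|}\int_I(m^3+|Y|^2)\le C\big(|I|^{-1}+c\big)^{1/2}\qquad(|I|\ge1).$$
For a sufficiently large fixed $|I|$ and small $c$, the interval $I$ therefore contains a time at which $\ell\le r$. The last assertion of the Lemma completes the proof. ∎

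The constants in Theorem 2 do not depend on the initial data, and $\det X$ may vanish or change sign. The theorem therefore covers sign-changing trajectories, which are the kind that made up the no-go region of [8], as shown in [9]. Since $K$ is arbitrary, (4.3) also holds well above the threshold (2.5), where a nonzero stationary background exists.

Now take the cosine potential and a sufficiently flat inflaton potential. Keep $g$, $\lambda$ and $f$ fixed, and keep $H_*$ in a fixed compact range. As $R\to\infty$ we have $\mu^4/W\to0$, so (4.2) and (4.4) hold for every value of $\chi$. Every solution then isotropizes, but the basin of a sustained gauge background is empty. This explains the growth of the dilution region with $R$ seen numerically in [9].

For illustration, the parameters of [8] give $\gamma_*=10^4$ and $\Phi\simeq295$. At the initial axion position they give $\kappa|U_\chi|/W\simeq3142/(1+R)$. So (2.4) has no root there once $R\ge10$.

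## 5 Conclusion

We have proved exponential isotropization of both the metric and the gauge field for the full Bianchi type I axion-SU(2) system, in two regimes. For the CN model at large $\lambda$, every compact set of rescaled data with $\Omega_0>0$ and $\det X_0>0$ reaches the nonzero isotropic background and inflates for the number of e-folds in (3.22). For a light spectator axion, all data isotropize. Proposition 1 shows that no such result can hold for arbitrary potentials.

These results change the comparison made in [8]. A dominant inflaton makes isotropy universal, but at fixed couplings it eventually removes the gauge background. In the CN model at large coupling, the gauge background survives arbitrarily large fixed initial anisotropies of the favoured orientation.

The analysis is classical and homogeneous. We have not evaluated the smallness thresholds in Theorems 1 and 2, so these theorems do not certify a particular numerical benchmark; Proposition 2 and the threshold (2.5) are explicit. Steep potentials with $\det X_0\le0$, and the spatially curved Bianchi types, are not covered.
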